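\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Bb}{\overline B}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sHom}{\mathcal Hom}

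\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setup}[thm]{Set-up}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{consthm}[thm]{Construction-Theorem}

\title{Deformations and extensions of Calabi--Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J32; Secondary 14D07, 14D15}
\keywords{Calabi--Yau manifolds, non-rigid families, unobstructedness, Lefschetz theorems}

\begin{document}

\begin{abstract}
We prove that deformations of a Calabi--Yau family over a projective base are unobstructed, and that over an affine curve the deformations with regular Hodge filtration at infinity can be obstructed, even for maximal products. We also prove a Lefschetz hyperplane theorem for Calabi--Yau families with no bound on the number of moduli.
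\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties and stacks are defined over $\CC$. By a Calabi--Yau manifold we mean a connected projective manifold with trivial canonical bundle.

The moduli stack $\Mm$ of polarized Calabi--Yau $n$-folds is smooth by the Bogomolov--Tian--Todorov theorem. Much less is known about morphisms to $\Mm$, that is, about families over a fixed base. We consider two problems on such morphisms. The first is a relative form of the Bogomolov--Tian--Todorov theorem, proposed by Chen, Hu, Sun and Zuo. It concerns maximal products, in which each factor accounts for all deformations of the other (Definition~\ref{def:maximal}).

\begin{conj}[Unobstructedness, {\cite[Conjecture 5.1.1]{CHSZ24}}]\label{conj:unob}
Let $\gamma:H_1\times H_2\to\Mm$ be a maximal product. Then the logarithmic deformations of the slices $\gamma|_{H_1\times\{b\}}$ and $\gamma|_{\{a\}\times H_2}$ are unobstructed for all $a$ and $b$.
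\end{conj}

The second is the case of the target $\Mm$ in a question of Litt \cite{Lit18}.

\begin{ques}[Lefschetz]\label{ques:lef}
Let $D$ be an ample divisor on a smooth projective variety $X$. When does a morphism $D\to\Mm$ extend to $X$?
\end{ques}

For abelian varieties and K3 surfaces the period map is \'etale, and deformations of families are governed by Hodge theory \cite{Fal83,Pet90,SZ91}. In general the image of $\Mm$ has large codimension in the period domain, and a deformation or an extension of a period map has no evident reason to stay inside it. Hodge theory has therefore mostly supplied sufficient conditions for rigidity \cite{Pet90,SYZ26}. Conjecture~\ref{conj:unob} was verified in \cite{CHSZ24} for the product of quintic threefolds of Viehweg and Zuo (cf.\ \cite{VZ05}), and it is used as a hypothesis in \cite[Proposition 5.2]{WP26}. Unobstructedness over a compact curve is stated in \cite[Theorem 24 and proof of Theorem 35]{LTYZ03}. Litt obtained an extension in Question~\ref{ques:lef} when $\dim X\geq h^{n-1,1}+2$.

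Over a non-complete base $B$, deformations need a condition at infinity, and there are two natural ones (Definition~\ref{def:deformations}). A deformation is \emph{logarithmic} if it preserves the pullback of the boundary $\Delta$ of a chosen normal crossing compactification $\Mb$. It is \emph{regular} if its Hodge filtration extends to Deligne's canonical extension. The second condition needs no compactification of $\Mm$. The two are compared by the logarithmic Kodaira--Spencer map
$$\kappa:T_{\Mb}(-\log\Delta)\longrightarrow\sHom(F^n,F^{n-1}/F^n),$$
which is always an isomorphism away from $\Delta$. Our first theorem proves Conjecture~\ref{conj:unob} whenever $\kappa$ does not degenerate along the slice. Maximality is not needed. We write $\VV$ for the primitive middle cohomology of the fibers.

\begin{thm}\label{thm:main-unob}
Let $\varphi:\Bb\to\Mb$ be as in Set-up~\ref{setup:log}, and assume that $\varphi^*\kappa$ is an isomorphism. Then the logarithmic and the regular deformations of $\varphi$ coincide, and they are unobstructed. The first order deformations correspond under $\kappa$ to the maps $F^n\to F^{n-1}/F^n$ induced by flat endomorphisms in $F^{-1}\End(\varphi^*\VV)$.

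In particular, the stack $\Hom(B,\Mm)$ is smooth for every smooth projective variety $B$.
\end{thm}

Our second theorem shows that the hypothesis on $\kappa$ cannot be removed. Conjecture~\ref{conj:unob} is false for regular deformations, already for threefolds.

\begin{thm}\label{thm:main-example}
There exist a smooth affine curve $B$ and a family $\gamma:B\times B\to\Mm$ of simply connected Calabi--Yau threefolds with $h^{2,1}=3$, with unipotent monodromy at infinity, such that:
\begin{enumerate}
\item $\gamma$ is a maximal product.
\item The regular deformations of every slice are pro-represented by $\CC[[\beta,\epsilon]]/(\epsilon^2)$. In particular, they are obstructed.
\item $\gamma$ is rigid, although $\gamma^*\VV$ has a flat endomorphism of type $(-1,1)$ which is skew for the polarization and nonzero on $H^{3,0}$.
\end{enumerate}
\end{thm}

By (3), the rigidity criterion of Faltings and Peters has no converse for Calabi--Yau threefolds. One version of Conjecture~\ref{conj:unob} is not decided here, namely the one for logarithmic deformations in a compactification on which $\kappa$ degenerates; see Remark~\ref{rem:boundary}.

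For Question~\ref{ques:lef} we remove the dependence on $h^{n-1,1}$, when $D$ is normal and up to finitely many points of $X$.

\begin{thm}\label{thm:main-lef}
Let $X$ be a smooth projective variety of dimension at least $3$, and let $D\subset X$ be a normal ample divisor. Then every morphism $D\to\Mm$ extends to the complement of a finite subset of $X\setminus D$. Any two extensions are isomorphic near $D$, by a unique isomorphism which is the identity on $D$.
\end{thm}

\subsection*{Structure of the paper}
Section~\ref{sec:sketch} outlines the arguments, and Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:unob} treats deformations, and Section~\ref{sec:lef} treats thickenings of an ample divisor. The threefolds of Theorem~\ref{thm:main-example} are built in Section~\ref{sec:construction}, and their periods are computed in Section~\ref{sec:periods}. The main theorems are deduced in Section~\ref{sec:proofs}. Sections~\ref{sec:applications} and~\ref{sec:remarks} contain applications and remaining questions.

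\section{Sketch of the proofs}\label{sec:sketch}

Write $\Ee$ for the endomorphism bundle of $\VV$. The Higgs field embeds $T_{\Mm}$ into $\gr^{-1}\Ee$, and restriction to the line $F^n$ retracts $\gr^{-1}\Ee$ onto $T_{\Mm}$. Both positive results come from this retraction.

\subsection*{Deformations}
A first order deformation of $\varphi$ commutes with the Higgs field, so it is represented by a flat endomorphism. Over an Artinian base the Hodge filtration moves only by flat automorphisms. Hence this endomorphism extends to any given infinitesimal deformation, and the retraction turns it back into a vector field. We conclude by $T^1$-lifting. A comparison of the $T^1$-modules of a map with endomorphisms, by means of the Higgs field, also appears in \cite{WP26}.

\subsection*{Extensions}
By a theorem of Simpson, the variation of Hodge structure on $D$ extends to $X$. At each order along $D$, the retraction singles out one local extension of the family, so the local extensions glue. To continue, we need the new family to induce the given variation. Their discrepancy lies in a negative twist of the kernel of a Kodaira--Spencer map, and so it vanishes. The negativity of such kernels is due to Simpson and Zuo \cite{Sim92,Zuo00}. Their use for lifting through the thickenings of a divisor appears in Liu's work on abundance \cite{Liu26}. The division into a formal step and an algebraization step follows \cite{SGA2,Lit18}.

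\subsection*{The obstructed example}
We use a three-parameter family of fiber products of rational elliptic surfaces, of the kind introduced by Schoen \cite{Sch88}. Along a surface $\epsilon=0$ its cohomology is a tensor product of three factors of rank two, one of which is constant. The parameter $\epsilon$ moves the constant factor to first order. An explicit term of order $\epsilon^3$ in the holomorphic $3$-form then destroys the tensor structure.

\section{Preliminaries}\label{sec:prelim}

Local systems and period maps are taken in the analytic topology. On projective schemes we use GAGA without comment. Artin rings are local $\CC$-algebras with residue field $\CC$, and $A_k:=\CC[t]/(t^{k+1})$.

\subsection{Variations of Hodge structure}

\begin{nota}\label{nota:hodge}
Let $B=\Bb\setminus S$, where $\Bb$ is smooth, connected and projective and $S$ is a simple normal crossing divisor, possibly empty. Let $\VV$ be a polarized variation of Hodge structure on $B$ with unipotent monodromy along $S$. We denote by $(\Vv,\nabla)$ its canonical extension, which is the unique extension with logarithmic poles and nilpotent residues. The Hodge filtration extends to a filtration $F$ of $\Vv$ by subbundles \cite{Sch73}. We put $\Ee:=\sHom(\Vv,\Vv)$, with the induced filtration, and we denote the Higgs field by
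$$\theta:T_{\Bb}(-\log S)\to\gr^{-1}\Ee.$$
The values of $\theta$ commute with each other. The algebra $\End(\VV)$ of flat endomorphisms of $\VV_{\CC}$ carries a Hodge structure by the theorem of the fixed part \cite{Sch73}.

If two filtrations $F,F'$ by subbundles agree modulo an ideal $J$ of square zero, then locally $F'=(1+\alpha)F$ with $\alpha\in\Ee\otimes J$. The class of $\alpha$ in $(\Ee/F^0\Ee)\otimes J$ is well defined, and we denote it by $F'-F$.
\end{nota}

\begin{lem}\label{lem:fixed}
In Notation~\ref{nota:hodge}, assume that $\VV$ is defined over $\mathbb Q$. Let $\alpha\in H^0(\Bb,\Ee/F^0\Ee)$ be such that $\nabla\alpha=0$ in $(\Ee/F^{-1}\Ee)\otimes\Omega^1_{\Bb}(\log S)$. Then $\alpha$ is the class of an element of $\End(\VV)$.
\end{lem}
\begin{proof}
Let $K$ be the logarithmic de Rham complex of $\Ee$. The spectral sequence of its Hodge filtration degenerates at $E_1$; see \cite{Zuc79} when $S=\emptyset$ or $\dim B=1$, and \cite[2.14 and 3.11]{Sai90} in general. Hence $\mathbb H^0(K)\to\mathbb H^0(K/F^0K)$ is surjective. The source is $\End(\VV)$, and $\alpha$ belongs to the target.
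\end{proof}

\begin{thm}\label{thm:simpson}
For polarizable complex variations of Hodge structure on connected projective manifolds, the following hold.
\begin{enumerate}
\item \textup{(\cite[Proposition 1.13]{Del87})} Every variation has the form $\bigoplus_i\WW_i\otimes U_i$, where the $\WW_i$ are variations with pairwise non-isomorphic irreducible local systems and the $U_i$ are constant. The Hodge decomposition of $\WW_i$ is determined by its local system up to a shift.
\item \textup{(\cite[Corollary 4.3]{Sim92})} Let $Z\to X$ be surjective on fundamental groups. A local system on $X$ underlies a variation if its pullback to $Z$ does.
\item \textup{(\cite[Theorem 1]{Sim92}, cf.\ \cite{Zuo00})} On a curve, the Higgs bundle of a variation is semistable of degree zero. In particular, a line bundle of positive degree has no nonzero map to the kernel of the Higgs field.
\end{enumerate}
\end{thm}

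\subsection{Morphisms to the moduli stack}

An object of $\Mm$ over a scheme $T$ is a smooth proper family of Calabi--Yau $n$-folds, together with a fiberwise ample section of its relative Picard space. The stack $\Mm$ is a smooth separated Deligne--Mumford stack (see \cite{Ran92,Kaw92,LLP13} for smoothness). Its tangent space at $Y$ is the kernel of the map $H^1(Y,T_Y)\to H^2(Y,\OO_Y)$ given by the polarization. Let $\VV$ be the primitive cohomology of degree $n$ of the universal family. Then the composition
$$\kappa:T_{\Mm}\xrightarrow{\ \theta\ }\gr^{-1}\Ee\longrightarrow\sHom(F^n,F^{n-1}/F^n)$$
is an isomorphism. Since $\theta$ is the differential of the period map, two morphisms to $\Mm$ which agree modulo an ideal of square zero, and which differ by $v$, have Hodge filtrations which differ by $\theta(v)$.

\begin{setup}\label{setup:log}
Let $B=\Bb\setminus S$ be as in Notation~\ref{nota:hodge}. Let $\Mb$ be a smooth separated Deligne--Mumford stack with a normal crossing divisor $\Delta$ and an \'etale morphism $\Mb\setminus\Delta\to\Mm$, such that $\VV$ has unipotent monodromy along $\Delta$. Then $\theta$ and $\kappa$ extend to $T_{\Mb}(-\log\Delta)$. Let $\varphi:\Bb\to\Mb$ be a morphism with $\varphi(B)\cap\Delta=\emptyset$.
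\end{setup}

We do not require $\Mb$ to be proper. When $B$ is projective, we may take $\Mb=\Mm$.

\begin{defn}\label{def:deformations}
Let $\varphi:B\to\Mm$ have unipotent monodromy along $S$, and let $\Vv$ be the canonical extension of $\varphi^*\VV$. Let $\varphi_A:B\times\Spec A\to\Mm$ be a deformation of $\varphi$ over an Artin ring $A$. It has the same local system as $\varphi$, so it defines a filtration $F_A$ of $\Vv|_B\otimes A$.
\begin{enumerate}
\item $\varphi_A$ is \emph{regular} if $F_A$ extends to a filtration of $\Vv\otimes A$ by subbundles.
\item In Set-up~\ref{setup:log}, $\varphi_A$ is \emph{logarithmic} if it extends to a deformation $\Bb\times\Spec A\to\Mb$ such that $\varphi_A^*y$ is a unit multiple of $\varphi^*y$ for each local equation $y$ of a branch of $\Delta$.
\end{enumerate}
\end{defn}

If $T$ is smooth and $B\times T\to\Mm$ restricts to $\varphi$ over $0\in T$, then its restriction to each infinitesimal neighborhood of $0$ is regular. This follows by applying \cite{Sch73} on $\Bb\times T$.

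\begin{defn}[cf.\ {\cite[Section 4]{CHSZ24}}]\label{def:maximal}
A \emph{one-parameter deformation} of $\varphi:B\to\Mm$ is the formal completion along $B\times\{0\}$ of a morphism $B\times T\to\Mm$ extending $\varphi$, where $(T,0)$ is a smooth pointed curve. We call $\varphi$ \emph{rigid} if all of these are trivial.

Let $H_1,H_2$ be smooth connected quasi-projective varieties of positive dimension. A quasi-finite morphism $\gamma:H_1\times H_2\to\Mm$ is a \emph{maximal product} if every one-parameter deformation of a general slice $H_1\times\{b\}$ is induced by a formal arc in $H_2$, and likewise with the factors exchanged.
\end{defn}

\begin{thm}[$T^1$-lifting, \cite{Ran92,Kaw92,FM99}]\label{thm:t1}
Let $R$ be a complete noetherian local $\CC$-algebra with residue field $\CC$. Assume that $\Der(R,A_k)\to\Der(R,A_{k-1})$ is surjective for every $k\geq1$ and every local homomorphism $R\to A_k$. Then $R$ is a power series ring.
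\end{thm}

\section{Deformations over a fixed base}\label{sec:unob}

\begin{lem}\label{lem:conjugate}
A deformation $\varphi_A$ is regular if and only if $F_A=g(F\otimes A)$ for some $g\in1+\End(\varphi^*\VV)\otimes\mathfrak m_A$.
\end{lem}
\begin{proof}
Flat endomorphisms preserve the canonical extension, so the condition is sufficient. For the converse we use induction on the length of $A$. Let $J\neq0$ be an ideal with $\mathfrak m_AJ=0$. By induction, after acting by a flat automorphism, we may assume that $F_A\equiv F\otimes A$ modulo $J$. Put
$$\alpha:=F_A-F\otimes A\in H^0(\Bb,\Ee/F^0\Ee)\otimes J.$$
Both filtrations satisfy Griffiths transversality along $B$. Therefore $\nabla\alpha=0$ modulo $F^{-1}\Ee$. By Lemma~\ref{lem:fixed}, $\alpha$ is the class of some $\sigma\in\End(\varphi^*\VV)\otimes J$, and then $F_A=(1+\sigma)(F\otimes A)$.
\end{proof}

\begin{lem}\label{lem:log-regular}
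In Set-up~\ref{setup:log}, every logarithmic deformation is regular. The converse holds if $\varphi^*\kappa$ is an isomorphism.
\end{lem}
\begin{proof}
Let $\varphi_A$ be logarithmic, and pull back the canonical extension from $\Mb$. The resulting connection along $\Bb$ has logarithmic poles. Its residues are sums of commuting nilpotent operators. So this pullback is $\Vv\otimes A$, and it carries the pullback of the extended Hodge filtration.

Conversely, let $\varphi_A$ be regular and let $\mathfrak m_AJ=0$. By induction, $\varphi_{A/J}$ is logarithmic. Locally on $\Bb$, choose a logarithmic lifting $\psi$ of it to $A$. Over $B$, the morphisms $\varphi_A$ and $\psi$ differ by a section $v$ of $\varphi^*T_{\Mm}\otimes J$. Both Hodge filtrations extend across $S$, so $\kappa(v)$ extends as well. Hence $v$ is a section of $\varphi^*T_{\Mb}(-\log\Delta)\otimes J$, and $\varphi_A=\psi+v$ is logarithmic.
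\end{proof}

\begin{prop}\label{prop:smooth}
In Set-up~\ref{setup:log}, assume that $\varphi^*\kappa$ is an isomorphism. For a logarithmic deformation $\varphi_k$ over $A_k$, put $T^1(\varphi_k):=H^0(\varphi_k^*T_{\Mb}(-\log\Delta))$. Then:
\begin{enumerate}
\item The map $F^{-1}\End(\varphi^*\VV)\to T^1(\varphi)$, $\sigma\mapsto\kappa^{-1}(\sigma|_{F^n})$, is surjective.
\item The restriction $T^1(\varphi_k)\to T^1(\varphi)$ is surjective.
\item The logarithmic deformations of $\varphi$ are pro-represented by a power series ring.
\end{enumerate}
\end{prop}
\begin{proof}
Let $v\in T^1(\varphi)$. The section $\theta(v)$ of $\gr^{-1}\Ee\subset\Ee/F^0\Ee$ commutes with the Higgs field of $\varphi^*\VV$, since both take values in the image of the Higgs field of $\Mb$. This says that $\nabla\theta(v)=0$ modulo $F^{-1}\Ee$. By Lemma~\ref{lem:fixed}, $\theta(v)$ is the class of a flat endomorphism $\sigma$, which lies in $F^{-1}$. This proves (1).

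By Lemmas~\ref{lem:conjugate} and~\ref{lem:log-regular}, the Hodge filtration of $\varphi_k$ is $F_k=g(F\otimes A_k)$, where $g$ is flat and reduces to the identity. The endomorphism $g\sigma g^{-1}$ sends $F_k^n$ to $F_k^{n-1}$. It therefore defines a global section of $\sHom(F_k^n,F_k^{n-1}/F_k^n)$ which reduces to $\kappa(v)$. By Nakayama's lemma $\varphi_k^*\kappa$ is an isomorphism, and (2) follows.

We prove (3). Deformations of a morphism to a Deligne--Mumford stack have no infinitesimal automorphisms. The units in Definition~\ref{def:deformations}(2) are unique, as $\varphi^*y$ is a nonzerodivisor. So the functor of logarithmic deformations commutes with fiber products along surjections of Artin rings. Its tangent space $T^1(\varphi)$ has finite dimension, say $h$. By Schlessinger's criterion the functor is pro-represented by a ring $R$, and $\Der(R,A_k)=T^1(\varphi_k)$.

Filtering by powers of $t$ shows that $\dim T^1(\varphi_k)\leq(k+1)h$. By (2), we can lift a basis of $T^1(\varphi)$ to $T^1(\varphi_k)$. By flatness the lifts are linearly independent over $A_k$, so they form a basis. Their restrictions form a basis of $T^1(\varphi_{k-1})$ for the same reason. Now Theorem~\ref{thm:t1} applies.
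\end{proof}

\section{Lifting through the thickenings of an ample divisor}\label{sec:lef}

\begin{setup}\label{setup:lef}
Let $X$ be a smooth projective variety of dimension at least $3$, let $D\subset X$ be a normal ample divisor, and let $\varphi:D\to\Mm$ be a morphism. Put $N:=\OO_X(D)|_D$. Let $D_j$ be the subscheme defined by $\OO_X(-jD)$, and let $\widehat D$ be the formal completion of $X$ along $D$.
\end{setup}

\subsection{The variation on the ambient variety}

\begin{lem}\label{lem:extend-vhs}
In Set-up~\ref{setup:lef}, there is a polarizable complex variation of Hodge structure $(\VV_X,F)$ on $X$ whose restriction to $D$ is $\varphi^*\VV_{\CC}$ with its Hodge filtration.
\end{lem}
\begin{proof}
By the Lefschetz theorem, $\pi_1(D)\cong\pi_1(X)$. Let $Z\to D$ be a resolution. Since $D$ is normal, $\pi_1(Z)\to\pi_1(D)$ is surjective. Decompose the pullback of $\varphi^*\VV_{\CC}$ to $Z$ as $\bigoplus\WW_i\otimes U_i$ by Theorem~\ref{thm:simpson}(1). The local system $\WW_i$ comes from $X$, where it underlies a variation by Theorem~\ref{thm:simpson}(2). After a shift, this variation pulls back to $\WW_i$. The corresponding direct sum on $X$ has the required filtration at every point of $D$, and $D$ is reduced.
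\end{proof}

In the rest of this section $\Ee$ is the endomorphism bundle of $\VV_X$. Let $\Kk\subset\gr^{-1}\Ee|_D$ be the sheaf of sections which, on the smooth locus of $D$, commute with $\theta(\xi)$ for all $\xi$ tangent to $D$.

\begin{lem}\label{lem:negative}
For every $j\geq1$ we have $H^0(D,\Kk\otimes N^{-j})=0$ and $H^0(D,\varphi^*T_{\Mm}\otimes N^{-j})=0$.
\end{lem}
\begin{proof}
A general complete intersection curve $C\subset D$ is smooth and avoids the singular locus of $D$. A section of $\Kk\otimes N^{-j}$ maps $N^j|_C$ into the kernel of the Higgs field of $\gr\Ee|_C$, so it vanishes on $C$ by Theorem~\ref{thm:simpson}(3). Such curves cover a dense subset of $D$, and $\Kk$ is contained in a vector bundle. This gives the first assertion. The second follows because $\theta$ embeds $\varphi^*T_{\Mm}$ into $\Kk$.
\end{proof}

\subsection{Lifting through one order}

\begin{lem}\label{lem:discrepancy}
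Let $G$ be a second filtration of $\VV_X\otimes\OO$ by subbundles on an open subset of $X$, satisfying Griffiths transversality. Assume that $G=F$ on $D_j$ for some $j\geq1$. Then the difference $G-F$ on $D_{j+1}$ is a section of $\Kk\otimes N^{-j}$.
\end{lem}
\begin{proof}
As $D$ is reduced, it is enough to work near a smooth point of $D$. Choose coordinates in which $D=\{t=0\}$, and write $G=gF$ with $g=1+t^j\alpha$. For a local section $s$ of $F^p$ we have
$$\nabla(gs)=g\left(\nabla s+g^{-1}(\nabla g)s\right).$$
Since both filtrations are transversal, $g^{-1}\nabla_\xi g\in F^{-1}\Ee$ for every vector field $\xi$.

Take $\xi=\partial_t$, divide by $t^{j-1}$, and put $t=0$. We obtain $j\alpha|_D\in F^{-1}\Ee|_D$. Next take for $\xi$ one of the other coordinate fields, divide by $t^j$, and put $t=0$. We obtain $\nabla_\xi(\alpha|_D)\in F^{-1}\Ee|_D$. The class of $\nabla_\xi(\alpha|_D)$ in $\gr^{-2}\Ee|_D$ is $[\theta(\xi),\alpha|_D]$, so this commutator vanishes.
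\end{proof}

\begin{prop}\label{prop:formal}
In Set-up~\ref{setup:lef}, $\varphi$ extends uniquely to $\widehat D$.
\end{prop}
\begin{proof}
We construct by induction extensions $\varphi_j:D_j\to\Mm$ whose Hodge filtration is $F|_{D_j}$. For $j=1$ this is Lemma~\ref{lem:extend-vhs}.

Suppose that $\varphi_j$ is given. Since $\Mm$ is a smooth Deligne--Mumford stack, the local extensions of $\varphi_j$ to $D_{j+1}$ form a torsor under $\varphi^*T_{\Mm}\otimes N^{-j}$. Let $\psi$ be such an extension. Locally it is the restriction of a holomorphic map from an open subset of $X$ to a chart of $\Mm$, and the Hodge filtration of this map is transversal. By Lemma~\ref{lem:discrepancy},
$$\delta(\psi):=\psi^*F-F|_{D_{j+1}}$$
is a local section of $\Kk\otimes N^{-j}$. Moreover $\delta(\psi+v)=\delta(\psi)+\theta(v)$.

Since $\kappa$ is an isomorphism, there is exactly one local extension $\psi$ for which the component of $\delta(\psi)$ in $\sHom(F^n,F^{n-1}/F^n)\otimes N^{-j}$ is zero. By uniqueness these extensions glue to a global section $\varphi_{j+1}$ of the torsor. Now $\delta(\varphi_{j+1})$ is a global section of $\Kk\otimes N^{-j}$, so it vanishes by Lemma~\ref{lem:negative}. This completes the induction.

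Any two extensions of $\varphi_j$ to $D_{j+1}$ differ by a global section of $\varphi^*T_{\Mm}\otimes N^{-j}$. Hence uniqueness also follows from Lemma~\ref{lem:negative}.
\end{proof}

\section{A family of Calabi--Yau threefolds}\label{sec:construction}

\begin{consthm}\label{cons:family}
We construct a smooth family $\Yy\to P$ of Calabi--Yau threefolds as follows.
\begin{enumerate}
\item For $\epsilon\in\CC$, let $\Sigma_\epsilon\to\PP^1$ be the rational elliptic surface obtained by resolving the pencil $z=xy(x+y+\epsilon)$ on $\PP^2$. Its singular fibers lie over $0$, $\infty$ and $\epsilon^3/27$.
\item Put $B_0:=\CC\setminus\{\pm1\}$. For $a\in B_0$, let
$$u_a(s):=\frac{(s+a)^2-1}{2s}.$$
This is a map $\PP^1\to\PP^1$ of degree two, with critical values $u_a^{\pm}=a\pm\sqrt{a^2-1}\in\CC^*$.
\item For $a,b\in B_0$, let $R_{a,b}\to\PP^1$ be the rational elliptic surface obtained by blowing up the eight base points of the pencil $z=u_a(s)u_b(s')$ on $\PP^1\times\PP^1$. Its fibers over $0$ and $\infty$ are cycles of four rational curves. Its other singular fibers lie over the products $u_a^{\pm}u_b^{\pm}$.
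\item Let $P\subset B_0\times B_0\times\CC$ be the set of $(a,b,\epsilon)$ such that $\epsilon^3/27$ is none of these products. It is open and contains $B_0\times B_0\times\{0\}$. Let $\Yy'\to P$ be the family of fiber products $\Sigma_\epsilon\times_{\PP^1}R_{a,b}$.
\item There is a blow-up $\Yy\to\Yy'$, with center over $z\in\{0,\infty\}$, such that $\Yy\to P$ is smooth and projective, and
$$\Omega:=\frac{dx\wedge dy}{dz}\wedge\frac{ds}{s}\wedge\frac{ds'}{s'}$$
generates its relative canonical bundle.
\item For each fiber $Y$ of $\Yy\to P$, the components of $z^{-1}\{0,\infty\}\subset Y$ are rational surfaces, and $Y$ is simply connected.
\end{enumerate}
\end{consthm}
\begin{proof}
The assertions in (1)--(4) follow by computing critical points. The pencil in (1) is resolved by blowing up three times at the point at infinity of each of the lines $x=0$, $y=0$ and $x+y+\epsilon=0$, following the strict transform of that line. Hence the surfaces $\Sigma_\epsilon$ form a smooth projective family $\Sigma\to P$, in which every component of $z^{-1}\{0,\infty\}$ is smooth over $P$. The surfaces $R_{a,b}$ also form a smooth projective family $R\to P$.

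We prove (5) by the usual modification of a split nodal curve (cf.\ \cite[Section 3]{dJ96}). By the choice of $P$, the family $\Yy'$ is smooth over $P$ except above the nodes of the two cycles in (3). We treat $z=0$; the case $z=\infty$ is the same. Let $\Theta\subset R$ be the union of the two disjoint components of the cycle on which $s$ is constant. Write the divisor $z^*(0)$ on $\Sigma$ as $M_1+\dots+M_r$, repeating each component according to its multiplicity. We blow up the ideal
$$\prod_{k=1}^r\left(I_\Theta+I_{M_1+\dots+M_k}\right)\subset\OO_{\Yy'}.$$
It is invertible away from the nodes. Near a node, $\Yy'$ is given over $\Sigma$ by $\xi\eta=m_1\cdots m_r$, where $\xi$ is an equation of $\Theta$ and $m_k$ is an equation of $M_k$. Put
$$\xi_k:=\frac{\xi}{m_1\cdots m_{k-1}},\qquad\eta_k:=\frac{m_1\cdots m_k}{\xi}.$$
At a point of the blow-up, take the largest $k\leq r$ for which $\xi_k$ is regular. Then $\eta_k$ is regular too. Thus the blow-up is covered by the charts $\xi_k\eta_k=m_k$ over $\Sigma$. They are smooth over $P$, because each $M_k$ is. The dualizing sheaf of the $k$-th chart relative to $\Sigma$ is generated by $d\xi_k/\xi_k=d\xi/\xi$, so the blow-up is crepant.

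The form $dx\wedge dy$ on $\Sigma_\epsilon$ and the form $ds\wedge ds'/(ss')$ on $R_{a,b}$ both have divisor $-z^*(\infty)$, while $dz$ has a double pole at $\infty$. Therefore $\Omega$ generates the dualizing sheaf of the fiber product. This proves (5).

The charts show that $Y\to\Sigma_\epsilon$ is a nodal curve. Over the generic point of $M_k$, its fiber is a cycle of projective lines, each defined over $\CC(M_k)$. Since $M_k$ is rational, the first assertion of (6) follows. Both elliptic surfaces have sections, so $Y\to\PP^1$ has one, and $\pi_1(Y)$ is generated by the fundamental groups of the two factors of a general fiber. The same sections give rational maps $\Sigma_\epsilon\dashrightarrow Y$ and $R_{a,b}\dashrightarrow Y$ through which the inclusions of these factors pass. Smooth projective rational surfaces are simply connected, so $\pi_1(Y)=1$.
\end{proof}

We fix a relatively ample line bundle on $\Yy$, and so obtain a morphism $P\to\Mm$. As $b_1(Y)=0$, the pullback of $\VV$ is the whole third cohomology.

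\section{Periods and the obstruction}\label{sec:periods}

\subsection{Two Picard--Fuchs equations}

Let $C_a$ be the smooth projective curve $v^3=u_a(s)$. It has genus two. Let $C_a^{\circ}\subset C_a$ be the complement of the four ramification points. For $m\geq1$, put
$$\omega_m:=\left[v^{-m}\,ds/s\right]\in H^1(C_a^{\circ},\CC).$$
The forms defining $\omega_1$ and $\omega_2$ are holomorphic on $C_a$. The group $\mu_3$ decomposes $H^1(C_a,\CC)$ into two eigenspaces $L_1\ni\omega_1$ and $L_2\ni\omega_2$, each of dimension two.

Let $\Ww$ be the flat bundle on $B_0$ with basis $\omega,\nabla\omega$, where $\nabla=\nabla_{\partial/\partial a}$, and with the Legendre relation
\begin{equation}\label{eq:legendre}
\nabla\left((a^2-1)\nabla\omega\right)=-\tfrac29\,\omega.
\end{equation}
Let $\WW$ be its local system. In the variable $(1-a)/2$, this is the hypergeometric equation with parameters $(\frac13,\frac23;1)$. Its monodromy is irreducible, has trivial determinant, and is a nontrivial unipotent at $a=1$. Hence it is Zariski dense in $\SL_2$. We put
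$$\omega^{\sharp}:=3(a^2-1)\nabla\omega+a\omega.$$
The sections $\omega$ and $\omega^\sharp$ form a basis of $\Ww$ at every point of $B_0$.

\begin{lem}\label{lem:legendre}
For $m=1,2$ there is a flat isomorphism $\Ww\cong L_m$ which sends $\omega$ to $\omega_m$. For $m=1$ it sends $\omega^\sharp$ to $\omega_4$.
\end{lem}
\begin{proof}
Write $u=u_a$, $\lambda=m/3$ and $I_\lambda=\omega_m$. Put $w:=s\,\partial u/\partial s$. Then
$$w=u-a-\frac{a^2-1}{s},\qquad w^2=u^2-2au+1,\qquad s\frac{\partial w}{\partial s}=u-a,\qquad\frac{\partial u}{\partial a}=1+\frac as.$$
The exact form $d(u^{-\lambda})$ shows that $(a^2-1)[u^{-\lambda-1}ds/s^2]=I_\lambda-aI_{\lambda+1}$. Differentiating $u^{-\lambda}$ with respect to $a$, we get
\begin{equation}\label{eq:contiguity}
(a^2-1)\nabla I_\lambda=\lambda(I_{\lambda+1}-aI_\lambda).
\end{equation}
The exact form $d(u^{-\lambda-1}w)$ shows that $(\lambda+1)I_{\lambda+2}=(2\lambda+1)aI_{\lambda+1}-\lambda I_\lambda$. So \eqref{eq:contiguity} for $\lambda+1$ becomes
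$$(a^2-1)\nabla I_{\lambda+1}=\lambda(aI_{\lambda+1}-I_\lambda).$$
These two equations give $\nabla I_{\lambda+1}-a\nabla I_\lambda=\lambda I_\lambda$. Differentiating \eqref{eq:contiguity}, we obtain
$$\nabla\left((a^2-1)\nabla I_\lambda\right)=\lambda(\lambda-1)I_\lambda.$$
For both $\lambda=\frac13$ and $\lambda=\frac23$ this is \eqref{eq:legendre}. Thus there are nonzero flat maps $\Ww\to L_m$ with $\omega\mapsto\omega_m$, and they are isomorphisms by irreducibility. The last assertion is \eqref{eq:contiguity} for $\lambda=\frac13$.
\end{proof}

Let $E_e$ be the plane cubic $xy(x+y+e)=1$, and let $\zeta_e$ be the residue on it of the form $dx\wedge dy/(xy(x+y+e)-1)$. Put $E:=E_0$ and $H:=H^1(E,\CC)$. Using parallel transport near $e=0$, write
$$[\zeta_e]=\sum_{k\geq0}c_ke^k,\qquad c_k\in H.$$

\begin{lem}\label{lem:hesse}
The classes $c_0,c_1$ form a basis of $H$. Moreover $c_2=0$ and $c_3=c_0/162$.
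\end{lem}
\begin{proof}
For $|e|\gg0$, integration over the torus $|x|=|y|=1$ shows that one period of $\zeta_e$ is a nonzero multiple of $\sum_{m\geq0}\frac{(3m)!}{(m!)^3}e^{-3m-1}$. This series solves
$$(27-e^3)f''-3e^2f'-ef=0.$$
The family $E_e$ is not isotrivial, so its monodromy is irreducible. Therefore the periods map $H_1(E,\CC)$ isomorphically onto the space of solutions. As $e=0$ is an ordinary point of the equation, $c_0,c_1$ is a basis. The coefficients of $e^0$ and $e^1$ in the equation give $54c_2=0$ and $162c_3=c_0$.
\end{proof}

\subsection{The expansion of the holomorphic form}

\begin{prop}\label{prop:expansion}
On $B_0\times B_0\times\{0\}$ we have $\VV_{\CC}\cong(\WW\boxtimes\WW)\otimes H$. Under parallel transport in the direction of $\epsilon$,
\begin{equation}\label{eq:expansion}
[\Omega]=\omega(a)\otimes\omega(b)\otimes(c_0+\epsilon c_1)+\frac{\epsilon^3}{162}\,\omega^\sharp(a)\otimes\omega^\sharp(b)\otimes c_0+O(\epsilon^4).
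\end{equation}
\end{prop}
\begin{proof}
Let $Y$ be the fiber over $(a,b,0)$, and put $Y^\circ:=Y\setminus z^{-1}\{0,\infty\}$. Let $v'$ be the function on $C_b$ with $v'^3=u_b(s')$. Multiplying the coordinates of $E$ by $vv'$ identifies $Y^\circ$ with
$$(C_a^\circ\times C_b^\circ\times E)/\Gamma,\qquad\Gamma:=\mu_3\times\mu_3.$$
Here $(\rho,\rho')\in\Gamma$ multiplies $v$ by $\rho$, $v'$ by $\rho'$, and the coordinates of $E$ by $(\rho\rho')^{-1}$.

Consider the restriction of $H^3$ from a smooth projective threefold to the complement of a divisor. Its image is the part of weight three. Its kernel is generated by the Gysin images of $H^1$ of resolutions of the components of the divisor \cite[3.2.17]{Del71}, \cite[8.2.8]{Del74}. For $Y^\circ\subset Y$ the kernel is zero by Construction-Theorem~\ref{cons:family}(6). For $C_a\times C_b\times E$, the boundary components are $\Gamma$-stable copies of $C_a\times E$ and $C_b\times E$, whose first cohomology has no invariants. Hence
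\begin{equation}\label{eq:h3}
H^3(Y,\CC)\cong H^3(C_a\times C_b\times E,\CC)^\Gamma=\left(H^1(C_a)\otimes H^1(C_b)\otimes H\right)^\Gamma,
\end{equation}
compatibly with parallel transport in $(a,b)$. This space has dimension eight.

Fix loops $\delta\subset C_a^\circ$ and $\delta'\subset C_b^\circ$, and a $1$-cycle on $E$ with period function $f(e)$. For small $\epsilon$, the fiber of $\Sigma_\epsilon$ over $z=(vv')^3$ is identified with $E_{\epsilon/(vv')}$ by the same change of coordinates, and $dx\wedge dy/dz$ becomes $(vv')^{-1}\zeta_{\epsilon/(vv')}$. So the product cycle deforms with $\epsilon$. Up to a fixed choice of orientation, the period of $\Omega$ on it is
$$\int_{\delta\times\delta'}(vv')^{-1}f\!\left(\frac{\epsilon}{vv'}\right)\frac{ds}{s}\wedge\frac{ds'}{s'}.$$
These cycles separate the elements of \eqref{eq:h3}. Therefore the coefficient of $\epsilon^k$ in $[\Omega]$ is $\omega_{k+1}(a)\otimes\omega_{k+1}(b)\otimes c_k$. The coefficients for $k=0,1$ are nonzero and $\Gamma$-invariant, so \eqref{eq:h3} equals
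$$(L_1\otimes L_1\otimes c_0)\oplus(L_2\otimes L_2\otimes c_1).$$
Both assertions now follow from Lemmas~\ref{lem:legendre} and~\ref{lem:hesse}.
\end{proof}

\begin{cor}\label{cor:filtration}
Near $\epsilon=0$ the following hold.
\begin{enumerate}
\item $h^{2,1}=3$, and $P\to\Mm$ is \'etale.
\item $F^3$ is generated by $\Omega$, and $F^2$ is generated by $\Omega,\nabla_a\Omega,\nabla_b\Omega,\nabla_\epsilon\Omega$. The bundle $F^1$ is the orthogonal complement of $F^3$ for the intersection form.
\item The intersection form is preserved by $\SL(\WW_a)\times\SL(\WW_b)\times\SL(H)$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $b_3=8$, and the four classes in (2) are linearly independent by \eqref{eq:expansion}. This gives (1) and (2). Up to a scalar, $\WW$ has a unique flat bilinear form $q$, which is alternating. Hence the intersection form is $q\otimes q\otimes q_H$ for some form $q_H$ on $H$. It is alternating, so $q_H$ is alternating, and (3) follows.
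\end{proof}

\subsection{The regular deformations of a slice}

\begin{setup}\label{setup:example}
Let $B\to B_0$ be any connected finite \'etale cover on which $\WW$ has unipotent monodromy at infinity, for instance one given by level three structures on $C_a$. Let $\gamma$ be the composition $B\times B\to B_0\times B_0\times\{0\}\subset P\to\Mm$. We keep the letters $a,b$ for the coordinates on the two factors. Let $\sigma\in\mathfrak{sl}(H)$ be given by $\sigma(c_0)=c_1$ and $\sigma(c_1)=0$.
\end{setup}

\begin{thm}\label{thm:slice}
In Set-up~\ref{setup:example}, let $\varphi$ be the restriction of $\gamma$ to $B\times\{b\}$. The regular deformations of $\varphi$ over an Artin ring $A$ are exactly the maps
$$a\longmapsto(a,\,b+\beta,\,\epsilon)\in P,\qquad\text{where }\beta,\epsilon\in\mathfrak m_A\text{ and }\epsilon^2=0.$$
The same holds with the two factors exchanged.
\end{thm}
\begin{proof}
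We only use \eqref{eq:expansion} and Corollary~\ref{cor:filtration}, which are symmetric in $a$ and $b$. So it is enough to treat $\varphi$. Since $P\to\Mm$ is \'etale along $\epsilon=0$, a deformation of $\varphi$ over $A$ is the same as a triple $(a_A,b_A,\epsilon_A)$ of functions on $B\times\Spec A$ which reduces to $(a,b,0)$.

Put $U:=\WW_b\otimes H$, so that $\varphi^*\VV_{\CC}=\WW\otimes U$. The local system $\WW$ remains irreducible on $B$, because its monodromy is Zariski dense in $\SL_2$. Hence $\End(\varphi^*\VV)=\End(U)$.

Consider first a triple as in the statement. Choose $g_1\in\SL(\WW_b\otimes A)$ which reduces to the identity and sends the line of $\omega(b)$ to the line of $\omega(b+\beta)$. Put $g:=g_1\otimes(1+\epsilon\sigma)$. Since $\epsilon^2=0$, formula \eqref{eq:expansion} and Corollary~\ref{cor:filtration}(2) give $F_A^3=gF^3$ and $F_A^2=gF^2$. Corollary~\ref{cor:filtration}(3) then gives $F_A^1=gF^1$. So the deformation is regular by Lemma~\ref{lem:conjugate}.

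Conversely, let $(a_A,b_A,\epsilon_A)$ be regular. By Lemma~\ref{lem:conjugate}, $F_A=gF$ for an automorphism $g$ of $U\otimes A$. Put $\nu:=g(\omega(b)\otimes c_0)\in U\otimes A$. Then
\begin{equation}\label{eq:tensor}
F_A^3=\langle\omega(a)\otimes\nu\rangle,\qquad F_A^2\subset\langle\omega(a)\otimes U\rangle+\langle\Ww\otimes\nu\rangle,
\end{equation}
where the brackets denote the generated submodules.

Work in an analytic local ring of $B\times\Spec A$, modulo $\epsilon_A^3$. By \eqref{eq:expansion}, $F_A^3$ is generated by the pure tensor
$$\omega(a_A)\otimes\nu',\qquad\nu':=\omega(b_A)\otimes(c_0+\epsilon_Ac_1).$$
Comparing with \eqref{eq:tensor}, we find
\begin{equation}\label{eq:lines}
\langle\omega(a_A)\rangle=\langle\omega(a)\rangle,\qquad\langle\nu'\rangle=\langle\nu\rangle.
\end{equation}
Next, $F_A^2$ contains the pullback of $\nabla_\epsilon\Omega$, which is
$$\omega(a_A)\otimes\omega(b_A)\otimes c_1+\frac{\epsilon_A^2}{54}\,\omega^\sharp(a_A)\otimes\omega^\sharp(b_A)\otimes c_0.$$
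Project this element to the free module $(\Ww/\langle\omega(a)\rangle)\otimes(U/\langle\nu\rangle)$. Its image is zero by \eqref{eq:tensor}. The image of the first summand is zero by \eqref{eq:lines}. The image of $\omega^\sharp(a_A)\otimes\omega^\sharp(b_A)\otimes c_0$ is nonzero modulo the maximal ideal, because $\omega$ and $\omega^\sharp$ are everywhere independent. Hence $\epsilon_A^2\equiv0$ modulo $\epsilon_A^3$. As $\epsilon_A$ is nilpotent, this forces $\epsilon_A^2=0$.

In particular $\epsilon_A^3=0$, so \eqref{eq:lines} holds on $B\times\Spec A$ itself. The local maps $a\mapsto\langle\omega(a)\rangle$ and $(b,\epsilon)\mapsto\langle\omega(b)\otimes(c_0+\epsilon c_1)\rangle$ to projective spaces are immersions, and $\nu$ is constant along $B$. Therefore $a_A=a$, and $b_A,\epsilon_A$ belong to $A$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main-unob}]
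The first part is Lemma~\ref{lem:log-regular} together with Proposition~\ref{prop:smooth}. If $B$ is projective, then $\Hom(B,\Mm)$ is a Deligne--Mumford stack, locally of finite type \cite{Ols06}. Taking $\Mb=\Mm$, we see that its complete local rings are power series rings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-example}]
Let $\gamma$ be as in Set-up~\ref{setup:example}. Its fibers are simply connected with $h^{2,1}=3$, and it is quasi-finite, by Construction-Theorem~\ref{cons:family} and Corollary~\ref{cor:filtration}. Assertion (2) is Theorem~\ref{thm:slice}. Explicitly, the deformation $\epsilon=t$ over $\CC[t]/(t^2)$ has no regular lifting to $\CC[t]/(t^3)$.

A one-parameter deformation of a slice is regular to every order. It is therefore given by a homomorphism $\CC[[\beta,\epsilon]]/(\epsilon^2)\to\CC[[t]]$, which must send $\epsilon$ to zero. So it only moves the other coordinate, and (1) follows.

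A one-parameter deformation of $\gamma$ is a triple $(a_t,b_t,\epsilon_t)$ of formal functions on $B\times B$. Restricting to the slices $B\times\{b\}$ gives $\epsilon_t=0$ and $a_t=a$. Restricting to the other slices gives $b_t=b$. Thus $\gamma$ is rigid. On the other hand, $1\otimes1\otimes\sigma$ is flat. By Corollary~\ref{cor:filtration} it is skew, lies in $F^{-1}$, and sends $\Omega$ to $\nabla_\epsilon\Omega\notin F^3$. Its Hodge component of type $(-1,1)$ has the properties required in (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-lef}]
By Proposition~\ref{prop:formal}, the family extends uniquely to a polarized formal family $f$ over $\widehat D$. We algebraize it by Grothendieck's effective Lefschetz theorem \cite[X, 2.2]{SGA2}: since $\dim X\geq3$, completion is an equivalence from germs of vector bundles on Zariski neighborhoods of $D$ to vector bundles on $\widehat D$.

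Locally on $\widehat D$, represent a large multiple of the polarization by a relatively very ample line bundle $\mathcal L_0$, and let $r$ be the rank of $f_*\mathcal L_0$. Scalar automorphisms of $\mathcal L_0$ act trivially on
$$\mathcal L:=\mathcal L_0^{r}\otimes f^*\det(f_*\mathcal L_0)^{-1},$$
so $\mathcal L$ is globally defined. It represents a multiple $k$ of the polarization. By Kodaira vanishing, the sheaves $f_*\mathcal L^m$ for $m\geq1$ are vector bundles on $\widehat D$. For $m\gg0$, the family is determined by the surjection $\operatorname{Sym}^mf_*\mathcal L\to f_*\mathcal L^m$, through the closed embedding of the relative Hilbert scheme of $\PP(f_*\mathcal L)$ into a Grassmann bundle.

The two bundles and the surjection extend to a Zariski neighborhood $X^\circ$ of $D$. The resulting section of the Grassmann bundle lies in the Hilbert scheme along $\widehat D$, hence everywhere, since $X^\circ$ is integral. After shrinking $X^\circ$, we obtain a smooth projective family. Its fibers have $c_1=0$ and $h^{n,0}=1$, so they are Calabi--Yau.

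The set $X\setminus X^\circ$ is finite, because it is closed and disjoint from the ample divisor $D$. Thus $\pi_1(D)\cong\pi_1(X^\circ)$. The $k$-th roots of $\mathcal L$ in the relative Picard scheme form a finite \'etale cover of $X^\circ$. The given polarization is a section of this cover over $D$, so it extends uniquely to $X^\circ$. This gives the extension $X^\circ\to\Mm$.

Two extensions are uniquely isomorphic over $\widehat D$ by Proposition~\ref{prop:formal}. The induced isomorphism of the bundles $f_*\mathcal L$ extends uniquely to a neighborhood of $D$, and there it identifies the two families.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Rigidity over a projective base}

Over a projective base, the behavior in Theorem~\ref{thm:main-example}(3) cannot occur.

\begin{cor}\label{cor:rigid}
Let $B$ be a smooth connected projective variety. A morphism $\varphi:B\to\Mm$ is rigid if and only if every flat endomorphism of $\varphi^*\VV_{\CC}$ of type $(-1,1)$ vanishes on $H^{n,0}$.
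\end{cor}
\begin{proof}
By Theorem~\ref{thm:main-unob}, the condition says that the smooth stack $\Hom(B,\Mm)$ has dimension zero at $\varphi$.
\end{proof}

\subsection{Specialness of maximal products}

Chen, Hu, Sun and Zuo deduce from Conjecture~\ref{conj:unob} that maximal products are special subvarieties \cite[Proposition 5.2.1]{CHSZ24}. For complete products this now holds unconditionally.

\begin{cor}\label{cor:special}
Let $\gamma:H_1\times H_2\to\Mm$ be a maximal product with $H_1$ and $H_2$ projective. Then its image is an irreducible component of a locus of Hodge tensors of $\VV$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:simpson}(1), the center $\mathfrak z$ of the algebra of flat endomorphisms of $\gamma^*\VV_{\mathbb Q}$ consists of Hodge classes. Moreover the line $F^n$ lies in a single isotypic component
$$\VV_0=(\WW_1\boxtimes\WW_2)\otimes U,$$
where $\WW_i$ is a variation on $H_i$ and $U$ is constant. The highest Hodge piece of each of the three factors has rank one.

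Let $(a,b)$ be a general point. Then $\gr^{n-1}\VV_0$ is spanned at $(a,b)$ by the images of $F^n$ under endomorphisms of type $(-1,1)$ of $\WW_{2,b}\otimes U$ and of $\WW_{1,a}$. Extended by zero, these are flat along $H_1\times\{b\}$ and $\{a\}\times H_2$ respectively. By Theorem~\ref{thm:main-unob}, the corresponding tangent vectors come from one-parameter deformations of the two slices. Maximality gives
$$\kappa^{-1}\Hom(F^n,\gr^{n-1}\VV_0)\subset\operatorname{Im}d\gamma_{(a,b)}.$$

In a chart of $\Mm$ at $\gamma(a,b)$, let $Z$ be the locus on which the elements of $\mathfrak z$ remain Hodge classes. It contains the image of a neighborhood of $(a,b)$. If $v$ is a Zariski tangent vector to $Z$, then $\theta(v)$ commutes with the projection onto $\VV_0$, which belongs to $\mathfrak z\otimes\CC$. So $\kappa(v)$ takes values in $\gr^{n-1}\VV_0$, and $v\in\operatorname{Im}d\gamma_{(a,b)}$. Hence $Z$ has dimension at most $\dim(H_1\times H_2)$ at this point. Since $\gamma$ is quasi-finite, its image is a component.
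\end{proof}

\section{Final remarks}\label{sec:remarks}

\begin{rem}\label{rem:boundary}
In Construction-Theorem~\ref{cons:family}, one of the values $u_a^{\pm}$ tends to zero as $a\to\infty$. So for small $\epsilon\neq0$ the curve $a\mapsto(a,b,\epsilon)$ acquires new singular fibers, which come in from infinity. By Theorems~\ref{thm:main-unob} and~\ref{thm:main-example}, the map $\kappa$ degenerates at some boundary point of each slice, in every compactification as in Set-up~\ref{setup:log}. We do not claim that the obstructed regular deformation is logarithmic for such a compactification. Whether logarithmic deformations can be obstructed when $\kappa$ degenerates remains open, and so does Corollary~\ref{cor:special} for non-complete products.
\end{rem}

\begin{rem}
In Theorem~\ref{thm:main-lef} the variation of Hodge structure extends to all of $X$, by Lemma~\ref{lem:extend-vhs}. We do not know whether the family can be forced to have singular fibers at the finitely many excluded points.
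\end{rem}

\end{document}
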